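\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Chiral Bosons and the Spectra of Covariant Free Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the massless bosonic spectra, with the signs of their norms, that can come from a local, manifestly Lorentz invariant quadratic action with finitely many tensor fields in an even dimension $D$. Auxiliary fields, higher derivatives and gauge invariances are arbitrary. Apart from reality, the only condition is that the difference between the states of positive and of negative norm extend from $SO(D-2)$ to $O(D-2)$, compatibly with the internal symmetry. Ghosts cannot remove this obstruction. Every chiral boson, of any spin, therefore comes with its mirror image or with a copy of negative norm, and manifest electric--magnetic duality forces the same doubling. In two dimensions we find the physical oscillator spectrum for every BRST charge with positive cohomology, linear or not. It is always that of ordinary scalar fields.
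\end{abstract}

\maketitle

The simplest attempt at a covariant theory of chiral bosons \cite{Sr} enforces the chirality condition with a multiplier \cite{conv},
\begin{equation}
{\cal L}=\tfrac12\,\partial_\mu\varphi\,\partial^\mu\varphi+\lambda_+\partial_-\varphi .
\label{model}
\end{equation}
The multiplier propagates \cite{Si} and the energy is unbounded below \cite{Ha}. Girotti, Gomes and Rivelles \cite{GGR} showed that the quantum theory has two left-moving oscillators for each momentum, with norms of opposite sign. They added a particular pair of ghosts and found a bilinear BRST charge for which the quartet mechanism \cite{KO} leaves only the vacuum.

The difficulty is not peculiar to (\ref{model}). That a self-dual field by itself has no manifestly covariant action was argued by Marcus and Schwarz \cite{MS}. Finite towers of multipliers give either both chiralities or a pair of chiral fields \cite{PST}. Sen's action \cite{Sen} and its recent extensions \cite{Hu,BCH} contain, besides the physical field, a decoupled copy with the wrong sign. A similar tension is familiar for electric--magnetic duality in four dimensions \cite{CJM}. We know of no treatment, however, that covers all choices of fields, kinetic terms and ghosts and says exactly which spectra they can produce.

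In this paper we give such a treatment. We associate an index with every covariant free action and show that it is symmetric under reflections, even when the action is not. We show next that a BRST reduction preserves this property. We then construct an action for every spectrum that our conditions allow. Finally, we return to two dimensions and extend the result of \cite{GGR} to all covariant actions and to nonlinear BRST charges.

Let $D$ be even. The fields $\Phi$ take values in a real finite-dimensional tensor representation $({\cal V},\rho)$ of the connected Lorentz group, that is, in an invariant subspace of a sum of tensor powers of $\mathbb R^D$. Algebraically self-dual tensors are thus included. A compact internal group $F$, possibly trivial, acts on ${\cal V}$ and commutes with $\rho$. By a \emph{covariant action} we mean an $F$-invariant functional
\begin{equation}
S=\tfrac12\int d^Dx\;\Phi^TK(i\partial)\,\Phi ,
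\label{action}
\end{equation}
where the matrix $K(p)$ is a polynomial which, for real $p$, obeys
\begin{subequations}
\label{K}
\begin{eqnarray}
K(p)^\dagger&=&K(p),\\
K(-p)&=&\pm\overline{K(p)},\label{Kreal}\\
\rho(\Lambda)^TK(\Lambda p)\rho(\Lambda)&=&K(p).\label{Kcov}
\end{eqnarray}
\end{subequations}
The upper sign is for commuting fields and the lower one for anticommuting fields, which we call ghosts. The two kinds do not mix in (\ref{action}) and can be treated separately. We allow $\det K$ to vanish identically, and we do not assume parity invariance.

The connected Lorentz group is Zariski dense in $SO(D,\mathbb C)$, so a polynomial identity in $\Lambda$ that holds on the former holds on the latter. The invariance of ${\cal V}$, the commutation with $F$ and Eq.~(\ref{Kcov}) are identities of this kind. They therefore hold for all Lorentz transformations of determinant one, including those that reverse time.

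We begin by finding the massless modes. Fix $\kappa>0$ and put
\begin{equation}
p(z)=(\kappa+z,\kappa,0,\dots,0),\qquad p_*=p(0),\qquad K(z)=K(p(z)).
\end{equation}
A plane wave of momentum $p_*$ multiplied by a polynomial in time can be written as
\begin{equation}
\Phi_u(x)=\Res_{z=0}\,e^{-ip(z)\cdot x}\,u(z),
\end{equation}
with $u$ meromorphic near $z=0$ and defined up to holomorphic terms. It solves the field equations exactly when $Ku$ is holomorphic, and we then call it a mode. With the notation $u^\sharp(z)=u(\bar z)^\dagger$, the conserved Klein--Gordon product that follows from (\ref{action}) by integration by parts is
\begin{equation}
\langle u_1,u_2\rangle
=\Res_{z'=0}\Res_{z=0}\,u_1^\sharp(z')\,\frac{K(z')-K(z)}{z'-z}\,u_2(z)
=\Res_{z=0}\,u_1^\sharp Ku_2 .
\label{prod}
\end{equation}
For the second equality, take the residue in $z$ first. The term containing $K(z)u_2(z)$ is regular and drops out. The other term gives the principal part of $u_2(z')$, which can be replaced by $u_2(z')$ because $u_1^\sharp K$ is holomorphic.

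The compact group $M=SO(D-2)\times F$ preserves $K(z)$. By Schur's lemma $K(z)=\bigoplus_\tau 1_\tau\otimes K_\tau(z)$, where $\tau$ runs over the irreducible complex representations of $M$. A change of basis $A(z)$, holomorphic and invertible at $z=0$, brings each block to the form
\begin{equation}
A^\sharp K_\tau A=\diag(\epsilon_1z^{m_1},\dots,\epsilon_sz^{m_s},0,\dots,0),
\qquad \epsilon_j=\pm1 .
\label{normal}
\end{equation}
To obtain it, factor out the lowest power of $z$. What remains is Hermitian and nonzero at $z=0$, so in a suitable constant basis its first diagonal entry is invertible there. Use this entry to clear the first row and column, rescale it to $\pm1$ with a holomorphic square root, and repeat.

The zero entries in (\ref{normal}) give modes with $Ku=0$, which are orthogonal to all modes. They are pure gauge. Indeed, Cramer's rule provides a polynomial matrix $G(p)$, with $K(p)G(p)=0$, whose columns span $\ker K(p)$ wherever $K(p)$ has its maximal rank. The Lorentz images of the points $p(z)$, $z>0$, fill an open set, so $K(z)$ has that rank for generic $z$. Hence $u=Gu'$ with $u'$ meromorphic, and $\Phi_u=G(i\partial)\Phi_{u'}$.

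An entry $\epsilon z^m$ gives the $m$ modes $z^{-1},\dots,z^{-m}$, with the nondegenerate products
\begin{equation}
\langle z^{-a},z^{-b}\rangle=\epsilon\,\delta_{a+b,\,m+1}.
\label{gram}
\end{equation}
No nonzero combination of such modes is pure gauge. A gauge parameter can be switched off at early times and the product is conserved, so a gauge mode is orthogonal to every mode.

The modes modulo gauge transformations thus form a finite-dimensional space ${\cal H}$ with a nondegenerate product. When annihilation operators are attached to positive frequencies, as in \cite{GGR}, this is the space of one-particle states of momentum $p_*$. It is the orthogonal sum of a positive part ${\cal H}_+$ and a negative part ${\cal H}_-$. These are representations of $M$, unique up to equivalence. We call the pair $({\cal H}_+,{\cal H}_-)$ the \emph{spectrum} and the formal difference
\begin{equation}
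\sigma={\cal H}_+-{\cal H}_-
\end{equation}
the \emph{index}. We define the index of any other space with an $M$-invariant nondegenerate product in the same way.

The spectrum does not depend on $\kappa$. A boost depending holomorphically on $z$ carries the line $p(z)$ to the line belonging to $\kappa'$, with $z'(2\kappa'+z')=z(2\kappa+z)$, and this leaves the $\epsilon_j$ and $m_j$ unchanged. For $D=2$ there are two null directions. The line $p(z)$ gives the index $\sigma_R$ of the right movers, and the line $\tilde p(z)=(\kappa+z,-\kappa)$ gives the index $\sigma_L$ of the left movers.

The index can be read off from the action away from the light cone. Let $P(p)$ be the representation of $M$ on a maximal invariant subspace where the Hermitian form $K(p)$ is positive definite. The signature of (\ref{gram}) is $\epsilon$ for odd $m$ and zero for even $m$. This is also what the entry $\epsilon z^m$ adds to the number of positive eigenvalues as $z$ increases through zero. Therefore, for small $z>0$,
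\begin{equation}
\sigma=P(p(z))-P(p(-z)).
\label{jump}
\end{equation}
This relation between signatures and eigenvalue crossings is known in the theory of Hermitian matrix polynomials \cite{GLR}. We shall combine it with Lorentz covariance, in the spirit of the doubling theorem for lattice fermions \cite{NN}.

The first consequence of covariance is CPT symmetry. Since $D$ is even, $-1$ has determinant one. The antilinear map $Cv=\rho(-1)\bar v$ has square one and commutes with $\rho$ and $F$. From (\ref{Kreal}) and (\ref{Kcov}),
\begin{equation}
(Cv_1)^\dagger K(p)\,(Cv_2)=\pm\,\overline{v_1^\dagger K(p)\,v_2}.
\end{equation}
The map $u(z)\mapsto Cu(\bar z)$ consequently takes modes to modes, and takes the product (\ref{prod}) to $\pm$ its complex conjugate. For commuting fields, both $K(p)$ and (\ref{prod}) are real symmetric forms on the vectors fixed by these maps, and ${\cal H}_\pm$ are real representations. For ghosts, ${\cal H}_-$ is the complex conjugate of ${\cal H}_+$, so that their index obeys
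\begin{equation}
\overline{\sigma}_{\rm gh}=-\sigma_{\rm gh}.
\label{gh}
\end{equation}

The second consequence is a reflection symmetry. Take $D\geq4$. Boosts along $x^1$, which commute with $M$, bring the timelike vector $p(z)$ to the form $(a,0,\dots,0)$ and the spacelike vector $p(-z)$ to the form $(0,a',0,\dots,0)$. For every $r\in O(D-2)$ these two vectors are fixed, respectively, by
\begin{equation}
\Lambda_t(r)=\diag(1,\det r,r),\qquad \Lambda_s(r)=\diag(\det r,1,r).
\label{embed}
\end{equation}
Both matrices have determinant one, and both reduce to the transverse rotation $r$ when $\det r=1$. The form $K$ at each of the two vectors is thus invariant under a copy of the compact group $O(D-2)\times F$, and its positive subspace can be chosen invariant under that copy. Each term of (\ref{jump}) therefore extends to a representation of $O(D-2)\times F$, which is real for commuting fields.

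For $D=2$, the vectors $p(z)$ and $\tilde p(z)$ are related by a boost, while $p(-z)$ and $\tilde p(-z)$ are related by a boost followed by $-1$. Equation (\ref{jump}) then gives $\sigma_L=\sigma_R$.

Call an index \emph{admissible} if it is the restriction to $M$ of a difference of real representations of $O(D-2)\times F$. For $D=2$ this is to mean that $\sigma_L$ and $\sigma_R$ are the same difference of real representations of $F$. We have shown that the index $\sigma_{\rm c}$ of the commuting fields is admissible. For either statistics we have obtained the sum rule
\begin{equation}
n_+(\tau)-n_-(\tau)=n_+(\tau')-n_-(\tau').
\label{sum}
\end{equation}
Here $n_\pm(\tau)$ is the multiplicity of $\tau$ in ${\cal H}_\pm$, and $\tau'$ is the mirror image of $\tau$ with the same internal quantum numbers. In the model (\ref{model}), for example,
\begin{equation}
K(\tilde p(z))=z\begin{pmatrix}2\kappa+z&i\\-i&0\end{pmatrix},
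\label{example}
\end{equation}
while $K(p_*)$ is invertible. There is one left mover of each sign and no right mover, and $\sigma_L=\sigma_R=0$.

We now allow a subsidiary condition on the states. Let ${\cal H}$ contain the modes of both statistics, and let $N$ be an $M$-invariant subspace on which the product vanishes. The physical space is $N^\perp/N$. This covers the Gupta--Bleuler method. It also covers the cohomology of any Hermitian nilpotent operator $Q$ on ${\cal H}$ that commutes with $M$, for which $N={\rm im}\,Q$ and $N^\perp=\ker Q$. One always has
\begin{equation}
\sigma(N^\perp/N)=\sigma({\cal H}).
\label{witt}
\end{equation}
To see this, choose an invariant complement $W$ of $N$ in $N^\perp$. Then ${\cal H}=W\oplus W^\perp$, and $W^\perp$ contains $N$ and has twice its dimension. The projections of $N$ on the positive and negative parts of $W^\perp$ are injective, hence both bijective, and so $W^\perp$ has index zero.

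The physical index is thus $\sigma_{\rm c}+\sigma_{\rm gh}$. If it is self-conjugate, as CPT requires, then so is $\sigma_{\rm gh}$, and (\ref{gh}) forces $\sigma_{\rm gh}=0$. This proves our first result.

\medskip\noindent
(I) \emph{For every covariant action, with any ghosts and any subsidiary condition of the above kind, the physical spectrum obeys the sum rule (\ref{sum}). If that spectrum is self-conjugate, its index equals the index of the commuting fields alone and is admissible.}
\medskip

For $D\geq4$ spinor fields do not affect this conclusion, since they do not mix with tensors in (\ref{action}) and carry only double-valued representations.

In $D=4k+2\geq6$, a reflection reverses the sign of the last entry of a highest weight $(h_1,\dots,h_{2k})$ of $SO(4k)$. The chiral bosons are those with $h_{2k}\neq0$. They include the self-dual forms, the exotic graviton of the $(4,0)$ theory \cite{Hu40}, and fields of every higher spin. By (\ref{sum}), each one of positive norm must be matched by a mirror image of positive norm or by a copy of negative norm. In the absence of the mirror field, the extra sector of Sen's action is therefore unavoidable, and it is as small as it can be.

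In $D=4$, take $F=U(1)$ to be the duality rotation, under which the helicities $\pm h$ have charges $\pm1$. The mirror states have helicities $\mp h$ and charges $\pm1$. It follows that no covariant action with manifest duality describes just one photon, one graviton or one field of higher integer spin.

Admissibility is stronger than (\ref{sum}). Consider two photons which form a doublet of $F=SU(2)$ inside their duality group $U(2)$. This spectrum is real and obeys (\ref{sum}). In an admissible index, however, the coefficient of helicity $+1$ is a difference of real representations of $F$, and these contain the doublet an even number of times. So this $SU(2)$ cannot be made manifest either.

Our next task is to show that there are no further obstructions. Let ${\cal H}_\pm$ be real representations of $M$ with admissible difference. For $D=2$ it suffices to treat each real irreducible representation of $F$ separately. Let its multiplicities be $l_\pm$ among the left movers and $r_\pm$ among the right movers, with $l_+-l_-=r_+-r_-=s$. Take $|s|$ scalar actions with the sign of $s$, $\min(l_+,l_-)$ copies of (\ref{model}), and $\min(r_+,r_-)$ copies of its mirror image, all with fields in that representation. Their sum has the required spectrum.

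For $D\geq4$ we start from a real tensor representation $(V,\rho)$, with an action of $F$ and an invariant nondegenerate symmetric form $\eta$. The indices of such pairs $(V,\eta)$ form a ring, because we may take sums and tensor products and reverse the sign of $\eta$. This ring contains the real representations of $F$. Let $T$ be the vector representation of $SO(D-2)$. The $j$-forms, with the product induced by $-g$, have index $\wedge^jT-\wedge^{j-2}T$, so the ring contains every $\wedge^jT$.

The character of a representation of $O(D-2)$, on a rotation with angles $\theta_i$, is a symmetric polynomial with integer coefficients in $y_i=2\cos\theta_i$. The generating function of the characters of the $\wedge^jT$ is $\prod_i(1+ty_i+t^2)$. By induction on the degree, the elementary symmetric functions of the $y_i$ are integer combinations of these characters. The ring thus contains the restriction of every representation of $O(D-2)$. The irreducible representations of $O(D-2)$ are all real, so each real irreducible representation of $O(D-2)\times F$ is a product of real representations of the factors. We can therefore choose $(V,\eta)$ with index ${\cal H}_+-{\cal H}_-$.

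Decompose $V=\bigoplus_lV_l$ by the weight under boosts along $x^1$, with $p_*$ of weight one. The form $\eta$ pairs $V_l$ with $V_{-l}$. By (\ref{witt}) with $N=V_{>0}$, the space $V_0$ has the same index as $V$. Every real representation of $M$ is contained in a sum of spaces $T^{\otimes s}\otimes E$, with $E$ a real representation of $F$. Hence ${\cal H}_+\oplus{\cal H}_-$ is contained in the weight zero part of some pair $(V',\eta')$. We add $(V',\eta')$ and $(V',-\eta')$ to $V$, which leaves the index unchanged. The positive and negative parts of $V_0$ are now ${\cal H}_\pm\oplus Y_\pm$, with $Y_+$ equivalent to $Y_-$.

Choose an equivalence $Y_+\to Y_-$ that reverses the sign of $\eta$. Let $I_0$ be its graph and $J_0$ the graph of its negative, and put
\begin{equation}
W={\cal H}_+\oplus{\cal H}_-,\qquad I=I_0\oplus V_{>0},\qquad J=J_0\oplus V_{<0}.
\end{equation}
Then $V=W\oplus I\oplus J$. The spaces $I$ and $J$ are null, dual to each other and orthogonal to $W$. In the connected Lorentz group, the stabilizer of the ray of $p_*$ is generated by transverse rotations, boosts along $x^1$ and null rotations. The generators of the last raise the weight, so all three preserve $I$. Thus $I_p=\rho(\Lambda)I$ is well defined for every $p=\Lambda p_*$ on the forward light cone.

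Let $U$ be the space of real homogeneous polynomial maps $\chi:\mathbb R^D\to V$, of even degree $m$, such that $\chi(p)\in I_p$ on the forward cone. It is a finite-dimensional tensor representation with an action of $F$. The evaluation $R(p)\chi=\chi(p)$ is a covariant polynomial map from $U$ to $V$.

For large $m$ the image of $R(p_*)$ is all of $I$. To prove this, let $\Lambda_p$ be the null rotation which fixes $(1,-1,0,\dots,0)$ and takes the ray of $p_*$ to the ray of a null vector $p$. It is a polynomial in the transverse ratios $p^i/(p^0+p^1)$, and we use the same polynomial off the cone. For $v\in I$ and $m$ large,
\begin{equation}
\chi_v(p)=(p^0+p^1)^m\rho(\Lambda_p)v
\end{equation}
belongs to $U$, and $\chi_v(p_*)=(2\kappa)^mv$.

Since $I_p$ is null, $R^T\eta R$ vanishes on the forward cone. Its remainder on division by $p^2$ has the form $\alpha({\bf p})p^0+\beta({\bf p})$, and this must be zero because $|{\bf p}|$ is not a rational function. Hence
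\begin{equation}
B(p)=R(p)^T\eta R(p)/p^2
\label{B}
\end{equation}
is a polynomial. For commuting fields $\phi$ in $V$ and $\chi$ in $U$ we can now write the local Lagrangian
\begin{equation}
{\cal L}=-\tfrac12\,\phi^T\eta\,\Box\phi+\phi^T\eta\,R(i\partial)\chi+\tfrac12\,\chi^TB(i\partial)\chi .
\label{new}
\end{equation}
Its kinetic matrix is real, symmetric, even and covariant, and so obeys (\ref{K}). As a quadratic form it is
\begin{equation}
p^2\,\eta\big(\phi+R\chi/p^2,\;\phi+R\chi/p^2\big).
\label{square}
\end{equation}
Near any real or complex momentum with $p^2\neq0$, a Stueckelberg shift of $\phi$ removes $\chi$ and leaves the invertible matrix $p^2\eta$. There are therefore only gauge modes off the light cone.

On the line $p(z)$, split $U=U_0\oplus U_1$ invariantly under $M$, with $U_0=\ker R(p_*)$, and write $\chi=\chi_0+\chi_1$. Since $p^2=z(2\kappa+z)$, the vector $R\chi_0/p^2$ is holomorphic at $z=0$. Moreover, $V=W\oplus J\oplus RU_1$ for small $z$. The equations
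\begin{equation}
\phi+R\chi_0/p^2=w+j+R\xi',\qquad \xi=\chi_1+p^2\xi',
\end{equation}
with $w\in W$, $j\in J$ and $\xi,\xi'\in U_1$, thus define a holomorphic invertible change of variables from $(\phi,\chi)$ to $(w,j,\xi,\xi',\chi_0)$. We have $\phi+R\chi/p^2=w+j+R\xi/p^2$, so $\xi'$ and $\chi_0$ drop out and (\ref{square}) becomes
\begin{equation}
p^2\eta(w,w)+2\eta(w,R\xi)+2\eta(j,R\xi)+\xi^TB\,\xi .
\end{equation}
At $z=0$ the map $R$ identifies $U_1$ with $I$. The second term therefore vanishes there, and the last two terms are nondegenerate in $(j,\xi)$. Completing the square in these variables leaves $2\kappa z\,\eta(w,w)+O(z^2)$.

By (\ref{gram}), ${\cal H}$ is the complexification of $W$ with the product $2\kappa\eta$. Its elements are represented by the plane waves $\phi=we^{-ip_*\cdot x}$, $\chi=0$. The same waves with polarization in $I$ are modes orthogonal to all of these, and so are pure gauge. A null rotation fixing $p_*$ changes $w$ by an element of $I$, so the states are ordinary helicity states. We have arrived at the classification.

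\medskip\noindent
(II) \emph{A pair $({\cal H}_+,{\cal H}_-)$ of finite-dimensional representations of $M$ is the spectrum of a covariant action for commuting fields if and only if both are real and their difference is admissible. The action can be chosen to have no other propagating modes. In particular, for $D\geq4$, a spectrum of positive norm occurs if and only if it extends to a real representation of $O(D-2)\times F$.}
\medskip

For the last sentence, recall that the restrictions to $SO(D-2)$ of the irreducible representations of $O(D-2)$ are multiplicity free, and that any two are equal or disjoint. An admissible index is a sum $\sum Y\otimes E_Y$ over the distinct restrictions $Y$, where each $E_Y$ is a difference of real representations of $F$. If ${\cal H}_-=0$, then $E_Y$ is a multiplicity space of ${\cal H}_+$. It is thus a true representation, which gives the extension.

For trivial $F$, actions for the representations of $O(D-2)$ are well known \cite{SZ}. The content of (II) is that the list is complete, with negative norms and internal symmetries included. The construction also shows when a linear constraint works. The Lagrangian (\ref{new}) is a linear constraint completed by a term quadratic in the multiplier. For a vector field and the constraint $\partial\cdot A=0$, the same completion gives $\frac12A^\mu\Box A_\mu+\chi\,\partial\cdot A-\frac12\chi^2$, which is Maxwell's theory. For the constraint in (\ref{model}), the analog of (\ref{B}) is the nonlocal operator $\partial_-/\partial_+$.

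So far the BRST charge has acted on one-particle states. In two dimensions this restriction can be dropped, by means of the signature method used for the no-ghost theorem of string theory in \cite{FGZ}. Take any covariant action, with $F$ trivial, on a circle of length $2\pi$. Consider the Fock space of its massless modes of nonzero momentum. For each energy $n\geq1$ the left movers consist of $b_+$ commuting oscillators of positive norm and $b_-$ of negative norm, together with, by (\ref{gh}), the same number $f$ of ghost oscillators of each sign. We mark the corresponding numbers for right movers with a tilde. By (\ref{sum}),
\begin{equation}
b_+-b_-=\tilde b_+-\tilde b_-=\sigma .
\label{bb}
\end{equation}

Let $Q$ be any Grassmann odd, Hermitian, nilpotent operator on this space that commutes with translations. It need not be bilinear, local or boost invariant. The states with given total left- and right-moving energies $(L,\tilde L)$ form a generalized eigenspace of the translations. These spaces are finite dimensional, mutually orthogonal and preserved by $Q$.

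We count states with the weight $q^L\tilde q^{\tilde L}$. Let $Z$ be the count in which each state carries the sign of its norm. Let $X$ be the count in which it carries the sign of its Grassmann parity. A commuting oscillator of norm $\epsilon$ contributes the factor $(1-\epsilon q^n)^{-1}$ to $Z$, and a ghost contributes $1+\epsilon q^n$. Hence
\begin{subequations}
\begin{eqnarray}
Z&=&\prod_{n\geq1}\frac{(1-q^{2n})^{f}}{(1-q^n)^{b_+}(1+q^n)^{b_-}}\;
\frac{(1-\tilde q^{2n})^{\tilde f}}{(1-\tilde q^n)^{\tilde b_+}(1+\tilde q^n)^{\tilde b_-}},
\label{Z}\\
X&=&\prod_{n\geq1}(1-q^n)^{2f-b_+-b_-}\,(1-\tilde q^n)^{2\tilde f-\tilde b_+-\tilde b_-}.
\end{eqnarray}
\end{subequations}
Inserting the Grassmann parity in $Z$ only exchanges the ghosts of the two signs, so the odd states contribute zero to $Z$. By (\ref{witt}), the even and odd contributions to $Z$ are separately unchanged on passing to the cohomology of $Q$. The Euler characteristic $X$ is unchanged as well.

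Suppose that the cohomology is positive definite. It then has no odd states, and $Z$ and $X$ both count its dimensions. Equating their coefficients of $q$ gives $b_+-b_-=b_++b_--2f$, that is, $f=b_-$. In the same way $\tilde f=\tilde b_-$. With (\ref{bb}), Eq.~(\ref{Z}) becomes
\begin{equation}
Z=\prod_{n\geq1}\big[(1-q^n)(1-\tilde q^n)\big]^{-\sigma},
\end{equation}
and $\sigma\geq0$ because it is the coefficient of $q$. This is our last result.

\medskip\noindent
(III) \emph{In two dimensions, whatever the covariant action and the charge $Q$, a positive definite cohomology on the oscillator Fock space has, at every energy and momentum, as many states as $\sigma$ ordinary scalar fields. The number $\sigma$ depends only on the commuting fields.}
\medskip

By (\ref{example}), the model (\ref{model}) has $\sigma=0$. The outcome found in \cite{GGR} is thus the only possible one: with any tensor ghosts and any such charge, positivity leaves only the vacuum.

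We conclude that no finite set of multipliers, gauge fields or ghosts produces an unpaired chiral boson from an action of the form (\ref{action}). Results (I) and (II) also govern the linearization of any covariant local theory of finitely many tensor fields about a Poincar\'e invariant solution at which its Lagrangian is smooth. The known descriptions of a single chiral boson each give up one of our hypotheses. They abandon manifest covariance \cite{FJ,HT}, use infinitely many fields \cite{MWY}, or expand about a nonzero auxiliary vector \cite{PST,Mk,CJM}. Others impose a constraint that is invisible at quadratic order \cite{Si}, or build the boson from two-dimensional spinors \cite{FJ}. Zero modes, and BRST charges that depend on them, are also outside our analysis.

\begin{thebibliography}{99}
\bibitem{conv} Our conventions are $g=\diag(1,-1,\dots,-1)$, $\Box=\partial^\mu\partial_\mu$ and $\partial_\pm=\partial_0\pm\partial_1$. Momenta are displayed with upper indices. A complex representation is called real if it is the complexification of a real one.
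\end{thebibliography}

\end{document}
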